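\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FAA}{\mathfrak{F}_{\bar{\A}\boxtimes\A}}
\newcommand{\sn}{\mathsf{sn}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\val}{\mathsf{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{Correlators in Finite Rigid Logarithmic Conformal Field Theory\\ by Cutting and Punching}
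\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Woike proved that a special symmetric Frobenius algebra in a modular category, semisimple or not, gives a consistent system of open-closed correlators. We give a short proof of this theorem. The correlators are linear forms on string-net spaces, computed by cutting the surface into disks and applying the modified trace. The key point is that a hole can be punched into any strand without changing the result. This one fact gives the independence of the cuts, the extension to closed surfaces and the sewing along circles.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The chiral input of a finite rigid logarithmic conformal field theory is a \emph{modular category} $\A$, that is, a finite ribbon category with non-degenerate braiding. Left and right movers together are described by $\bar\A\boxtimes\A$, which is equivalent to the Drinfeld center $Z(\A)$. Lyubashenko's construction \cite{Lyu} turns this category into a modular functor $\FAA$, which attaches to each labeled surface a \emph{space of conformal blocks} with a mapping class group action. M\"uller, Schweigert, Woike and Yang \cite{MSWY} extended it, by means of string-nets, to surfaces with parametrized boundary intervals as well as boundary circles.

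A \emph{consistent system of open-closed correlators} consists of a boundary object in $\A$, a bulk object in $\bar\A\boxtimes\A$, and a vector in each space of conformal blocks with these labels. The vectors have to be preserved by mapping classes and by sewing, and the two-point functions have to be non-degenerate.

For semisimple $\A$, such systems were built from special symmetric Frobenius algebras, first with three-dimensional topological field theory \cite{FRS,FFRS} and later with string-nets \cite{FSY}. Beyond semisimplicity, invariant vectors were found for Hopf algebras in \cite{FSS}, and the general problem was formulated in \cite{FS17}. It was solved by Woike:

\begin{maintheorem}[{\cite[Theorem 5.5]{W25}}]
Every special symmetric Frobenius algebra $F$ in a modular category $\A$ is the boundary object of a consistent system of open-closed correlators for $\FAA$.
\end{maintheorem}

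Woike obtains the open sector from the modular microcosm principle \cite{W24}, which rests on modular envelopes and the ribbon graph model of moduli space. He then decomposes circle gluings into interval gluings and partial traces, and splits a cylinder idempotent. Closed surfaces require a further argument with handlebodies and reflection equivariance. A different approach, due to Hofer and Runkel \cite{HR}, takes as input a three-dimensional defect field theory subject to certain conditions, which they verify in the Cardy case $F=I$.

The purpose of this article is to prove the theorem without these tools (Theorem~\ref{thm:main}), and with the same bulk object (Proposition~\ref{prop:bulk}). Apart from textbook material, we quote the modified trace and the string-net description of $\FAA$. The latter is needed to state the theorem, since it is what makes $\FAA$ an open-closed modular functor, in \cite{W25} as well. We do not treat the classification statement or the applications in \cite{W25}, and we do not compare the two systems vector by vector.

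\subsection*{The idea of the proof}
In the semisimple case the correlator is an $F$-labeled graph, regarded as a string-net. In general string-nets need projective labels and $F$ is not projective, an obstacle pointed out in \cite[Remark 5.8]{W25}. However, the spaces in which the correlators live are the \emph{duals} of the string-net spaces. So the task is to assign a number to each string-net, and for this the projective labels are an advantage.

A string-net on a disk can be closed up by one $F$-vertex and evaluated with the modified trace. A surface with boundary can be cut into disks along arcs, with dual bases inserted at each cut. We show that a projective strand can absorb a hole, in such a way that an arc running through the hole does not notice it. This is used three times:
\begin{itemize}
\item Two systems of arcs become disjoint once holes are punched at their crossings. Hence the number does not depend on the arcs, which is mapping class group invariance.
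\item A closed surface with a hole has a boundary, so it can be evaluated too.
\item A circle through a hole is an arc. Hence sewing along circles reduces to sewing along intervals.
\end{itemize}
No presentation of mapping class groups and no theorem on moves between decompositions of a surface enters this argument.

\subsection*{Relation to earlier work}
Cutting with the copairing of a modified trace is the method behind the handlebody invariant of Costantino, Geer, Patureau-Mirand and Turaev \cite{CGPT}. The morphism that we place next to a hole is an analogue for $F$-modules of the \emph{chromatic map} of Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV}, and for $F=I$ it is their notion. They prove existence using integrals of Hopf monads; we prove the version needed here from the five lemma. Holes that are invisible to topological lines also appear, for rational theories, in \cite{BR}. We obtain the bulk object by the universal construction of \cite{BHMV}. Runkel and Wang \cite{RW} combine the handlebody invariant, chromatic maps and the universal construction to build a three-dimensional field theory. The description of the bulk object as an end was proposed in \cite{FS21} and established for Woike's correlators in \cite[Proposition 8.3]{W25}.

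\section{Preliminaries}

We work over an algebraically closed field $k$ of any characteristic. The modular category $\A$ is taken to be strictly pivotal, with unit $I$ and duality $-^\vee$. Its monoidal product is written as juxtaposition, and an object also denotes its identity. Thus $fP\circ g$ means the composite of $g$ with the product of $f$ and $\id_P$. The symbol $\otimes$ is reserved for vector spaces. Diagrams are read upwards.

\subsection{Modified traces}
The monoidal product of $\A$ is exact. Projective objects are injective, and they are closed under duals and under products with arbitrary objects \cite[Sections 4.2 and 6.1]{EGNO}. A modular category satisfies $\bar\A\boxtimes\A\simeq Z(\A)$ and is unimodular \cite{ENO,Shi}. It therefore has a non-zero \emph{modified trace} \cite[Corollary 5.6]{GKP}, which we fix. This is a cyclic family of linear forms $\mt_P:\End(P)\to k$, for $P$ projective, that is compatible with partial traces (on both sides, as $\A$ is ribbon). We use two of its properties.
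\begin{itemize}
\item[(T1)] For $P$ projective and $X$ arbitrary, the pairing $\A(X,P)\otimes\A(P,X)\to k$, $g\otimes f\mapsto\mt_P(g\circ f)$, is perfect \cite{GKP}.
\item[(T2)] An $\A$-labeled graph on $\mathbb S^2$ with at least one projective edge has a well-defined \emph{value}: cut open any projective edge and apply $\mt$ to the resulting endomorphism \cite{GPV}, \cite[Section 2]{CGPV}.
\end{itemize}

\subsection{Frobenius algebras and their modules}
Let $(F,\mu,\eta,\delta,\varepsilon)$ be a special symmetric Frobenius algebra in $\A$, so that $\mu\circ\delta=\id_F$. We identify $F^\vee$ with $F$ through the symmetric pairing $\varepsilon\circ\mu$. For $n\ge1$, the \emph{$n$-valent $F$-vertex} $F^n\to I$ is the iterated product followed by $\varepsilon$. It is invariant under rotation, and contracting an edge between two different $F$-vertices gives an $F$-vertex. Both $\mu$ and $\delta$ are the trivalent $F$-vertex.

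Let $\M$ be the finite abelian category of left $F$-modules in $\A$. Since $F$ is Frobenius, the module $FX$ is both free and cofree:
\begin{equation}\label{eq:adj}
\begin{aligned}
\M(FX,M)&\cong\A(X,M), & h&\longmapsto h\circ\eta X,\\
\M(M,FX)&\cong\A(M,X), & h&\longmapsto \varepsilon X\circ h .
\end{aligned}
\end{equation}
Since $F$ is special, the action $\rho_M:FM\to M$ has the natural $F$-linear section $s_M=F\rho_M\circ(\delta\circ\eta)M$. So $MP$ is a direct summand of $FMP$, and \eqref{eq:adj} gives:
\begin{itemize}
\item[(E)] For $M\in\M$ and projective $P\in\A$, the module $MP$ is projective and injective.
\end{itemize}

\section{A description of correlators via string-nets}

This section recalls the modular functor and spells out what has to be proved.

\subsection{A reminder on string-nets}
Surfaces are compact and oriented. They come with finitely many disjoint parametrized circles and intervals in their boundary; the rest of the boundary is \emph{free}. Diffeomorphisms preserve the orientation and the parametrizations.

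A \emph{boundary value} $b$ on $Y=[0,1]$ or $Y=\mathbb S^1$ is a non-empty finite set of points labeled by projective objects. We write $\bar b$ for the same boundary value seen from the other side. A \emph{string-net} on $\Sigma$ is an embedded graph with edges labeled by projective objects and vertices labeled by morphisms. It has at least one edge in every component of $\Sigma$, and it meets $\partial\Sigma$ exactly in a boundary value on each parametrized circle and interval. The space $\sn(\Sigma;b_1,\dots,b_n)$ is spanned by string-nets, modulo isotopy and the relations that hold in $\A$ inside a disk whose boundary meets the graph. String-nets on $Y\times[0,1]$ are the morphisms of a category $\sn(Y)$ of boundary values. We use the following results of \cite{MSWY}.

\begin{itemize}
\item[(S1)] If $\Sigma'$ arises from $\Sigma$ by gluing two parametrized circles or intervals, then gluing of string-nets is an isomorphism $\int^{b}\sn(\Sigma;b,\bar b,-)\cong\sn(\Sigma';-)$ \cite[Theorem 3.2]{MSWY}.
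\item[(S2)] The categories of linear presheaves with finite-dimensional values on $\sn([0,1])$ and on $\sn(\mathbb S^1)$ are $\A$ and $Z(\A)$. An object $X$ corresponds to $X(b)=\A(W,X)$, where $W$ is the product of the labels of $b$. On the circle, morphisms act through the half braiding of $X$.
\item[(S3)] The spaces
\[
\SN(\Sigma;X_1,\dots,X_n)=\int^{b_1,\dots,b_n}\sn(\Sigma;b_1,\dots,b_n)\otimes X_1(b_1)\otimes\dots\otimes X_n(b_n),
\]
with the geometric action of diffeomorphisms, form an anomaly-free open-closed modular functor. Its closed part is the right exact form of Lyubashenko's modular functor for $Z(\A)$.
\end{itemize}

The left exact form used in \cite{W25} is the dual one (compare \cite[Section 7.2]{W25}):
\[
\FAA(\bar\Sigma;X_1^\vee,\dots,X_n^\vee)=\SN(\Sigma;X_1,\dots,X_n)^* .
\]
Indeed, on disks and in genus zero the right hand side is $\Hom(X_1\cdots X_n,I)\cong\Hom(I,X_n^\vee\cdots X_1^\vee)$, and a modular functor is determined by its genus zero part \cite{BW}. The linear mapping class group actions involve no choice, because gluing forces Dehn twists to act through the balancing. We consider all surfaces at once and only self-dual labels, so the bar on $\Sigma$ and the duals can be ignored.

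\subsection{Consistent systems of correlators}
A \emph{self-duality} of a presheaf $X$ as in (S2) is a family of perfect pairings $X(b)\otimes X(\bar b)\to k$ that is symmetric and \emph{balanced}, meaning that morphisms of $\sn(Y)$ can be moved from one argument to the other. Let $\omega_b\in X(b)\otimes X(\bar b)$ be the inverse copairing. The $\omega_b$ define a map from the coevaluation object $\int^b b\boxtimes\bar b$ to $X\boxtimes X$. Together with (S1), this map induces the sewing maps. The definition of \cite[Section 3]{W25} therefore reads as follows.

\begin{definition}\label{def:cor}
A \emph{consistent system of open-closed correlators} consists of self-dual objects $F\in\A$ and $B\in Z(\A)$ and, for every surface $\Sigma$, a linear form $\xi_\Sigma$ on $\SN(\Sigma;B,\dots,B,F,\dots,F)$, such that:
\begin{itemize}
\item[(C1)] The forms are invariant under diffeomorphisms and multiplicative under disjoint union.
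\item[(C2)] If $(\Sigma',\Gamma')$ arises from a string-net $(\Sigma,\Gamma)$ by gluing two circles or two intervals with boundary values $b$ and $\bar b$, then $\xi_{\Sigma'}(\Gamma'\otimes-)=\xi_\Sigma(\Gamma\otimes\omega_b\otimes-)$.
\item[(C3)] On the strip and on the cylinder, $\xi$ evaluated at the straight strands $b\times[0,1]$ is the pairing of $F$ and of $B$, respectively.
\end{itemize}
\end{definition}

\section{The correlator construction}\label{sec:construction}

The first two subsections contain the algebra, and the remaining ones the topology.

\subsection{Dual bases for modules}
We draw a module map $h:FX\to FX'$ as the vertex $h\circ\eta X:X\to FX'$, with its $F$-edge pointing left. Composing such maps amounts to stacking the vertices and multiplying their $F$-edges. For $W\in\A$ projective and $h\in\End_\M(FW)$, put
\[
\tau_W(h)=\mt_W(\varepsilon W\circ h\circ\eta W).
\]
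If $h$ is a composite of maps between free modules, then $\tau_W(h)$ is the value of a \emph{wheel}: a circle in $\mathbb S^2$ through the corresponding vertices, whose $F$-edges end in a single $F$-vertex. By (T2) a wheel may be cut at any projective edge, so $\tau$ is cyclic.

For $M\in\M$, the pairing $x\otimes x'\mapsto\tau_W(x\circ x')$ of $\M(M,FW)$ with $\M(FW,M)$ becomes the pairing (T1) under \eqref{eq:adj}. It is therefore perfect. We write its copairing as
\[
\Omega(M,W)=\sum_i x_i\otimes x^i\in\M(M,FW)\otimes\M(FW,M).
\]

\begin{lemma}\label{lem:bases}
Let $W$ and $W'$ be projective.
\begin{itemize}
\item[(i)] For a module map $h:M\to M'$ and $\Omega(M',W)=\sum y_j\otimes y^j$, we have
$\sum x_i\otimes(h\circ x^i)=\sum(y_j\circ h)\otimes y^j$.
\item[(ii)] For a module map $h:FW\to FW'$ and $\Omega(M,W')=\sum y_j\otimes y^j$, we have
$\sum(h\circ x_i)\otimes x^i=\sum y_j\otimes(y^j\circ h)$.
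\item[(iii)] Let $X\in\A$, and let $z_i:XW^\vee\to F$ and $z^i:F\to XW^\vee$ be dual bases for {\rm(T1)}. Then $\Omega(FX,W)$ is obtained by bending the $W$-edge, that is, it is given by
\[
x_i=\mu W\circ Fz_iW\circ FX\,\coev,\qquad x^i=FX\,\ev\circ Fz^iW\circ\delta W,
\]
where $\coev:I\to W^\vee W$ and $\ev:W^\vee W\to I$.
\end{itemize}
\end{lemma}

\begin{proof}
Statements (i) and (ii) say that precomposition and postcomposition with $h$ are adjoint. For (i) this is associativity of composition, and for (ii) it is cyclicity of $\tau$. In (iii), the $x_i$ and the $x^i$ are bases by \eqref{eq:adj} and rigidity. The wheel of $x_i\circ x^l$ consists of the vertices $z_i$ and $z^l$, joined by three edges labeled $F$, $X$ and $W$. This is the closure of $z^l\circ z_i$, so $\tau_W(x_i\circ x^l)=\mt_{XW^\vee}(z^l\circ z_i)$.
\end{proof}

\subsection{A chromatic map for modules}
Fix a projective generator $Q$ of $\A$.

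\begin{lemma}\label{lem:chromatic}
For every projective $P\in\A$ there is a module endomorphism $c$ of $FQP$ such that
\begin{equation}\label{eq:chromatic}
\sum_i x^iP\circ c\circ x_iP=\id_{MP}\qquad\text{for all }M\in\M,
\end{equation}
where $\sum x_i\otimes x^i=\Omega(M,Q)$.
\end{lemma}

\begin{proof}
For any $c$, denote the left hand side by $\Phi(c)_M$. By Lemma~\ref{lem:bases}(i), $\Phi(c)$ is a natural endomorphism of the exact functor $M\mapsto MP$.

We first solve \eqref{eq:chromatic} for the simple modules $S$. The number $n_S=\dim\M(FQ,S)=\dim\A(Q,S)$ is positive. Put $T=\bigoplus_S S^{\oplus n_S}$. The two bases in each $\Omega(S,Q)$ are the components of maps $\iota:T\to FQ$ and $\pi:FQ\to T$. By Schur's lemma and linear independence, $\iota$ is a monomorphism and $\pi$ is an epimorphism. By (E), $\iota P$ has a retraction $r$ and $\pi P$ has a section $s$. Let $e\in\End(T)$ be the projection to the first copy of each $S$, and put $c_0=s\circ eP\circ r$. Then $\pi P\circ c_0\circ\iota P=eP$. Summing the diagonal entries that belong to $S$ gives $\Phi(c_0)_S=\id$.

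By the five lemma and induction on the length of $M$, every $\Phi(c_0)_M$ is invertible. Put $c=\Phi(c_0)_{FQ}^{-1}\circ c_0$. Naturality of $\Phi(c_0)^{-1}$ with respect to the $x^i$ gives $\Phi(c)_M=\Phi(c_0)_M^{-1}\circ\Phi(c_0)_M=\id$.
\end{proof}

\subsection{Cutting along arcs}
A \emph{decorated net} is a string-net on a surface without parametrized circles, together with a morphism $W\to F$ for each parametrized interval, where $W$ is the product of the labels there. Decorated nets on $\Sigma$ span $\SN(\Sigma;F,\dots,F)$. We draw each morphism $W\to F$ as a vertex followed by an $F$-edge that ends on the boundary, and call this a \emph{leg}. A vertex $W\to FW'$ with $W,W'$ projective, whose $F$-edge runs to the boundary, can also be read as having a leg: lift it along an epimorphism from a projective object onto $F$.

Consider a decorated net on a disk, with at least one leg. Glue on a second disk that contains a single $F$-vertex joined to all the legs. The \emph{disk value} of the net is the value (T2) of the resulting graph on $\mathbb S^2$. It does not change if neighboring legs are merged by a trivalent $F$-vertex.

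By an \emph{arc} we mean a properly embedded interval with endpoints in the free boundary. To \emph{cut} a decorated net along an arc $a$, first isotope the net so that it crosses $a$ transversally and at least once. Let $W$ be the product of the crossing labels. Cut the surface along $a$, attach legs $W\to F$ and $F\to W$ on the two banks, and sum over dual bases for (T1). Under \eqref{eq:adj}, the inserted element is $\Omega(F,W)$. It is inverse to the pairing given by a circle in $\mathbb S^2$ with two vertices, so the two banks play symmetric roles. It is also dinatural in $W$. By (S1), cutting is therefore a well-defined linear map between the spaces $\SN(-;F,\dots,F)$. Cuts along disjoint arcs commute.

Suppose that $\Sigma$ has no closed component. A \emph{cut system} $\alpha$ is a finite set of disjoint arcs, at least one in each component, that cuts $\Sigma$ into disks. Cut systems exist by the classification of surfaces. For a decorated net $N$ on $\Sigma$, define $\val_\alpha(N)\in k$ by cutting along all arcs of $\alpha$ and multiplying the disk values.

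\begin{lemma}\label{lem:refine}
Cutting a disk along an arc preserves the disk value. Hence $\val_\alpha=\val_\beta$ for cut systems $\alpha\subset\beta$.
\end{lemma}

\begin{proof}
Split the $F$-vertex into two, one for the legs on each side of the arc, joined by an $F$-edge. The graph on $\mathbb S^2$ is then the closure of a composite $W\xrightarrow{f}F\xrightarrow{g}W$, where $f$ and $g$ come from the two sides. For dual bases $z_i:W\to F$ and $z^i:F\to W$ we have
\[
\mt_W(g\circ f)=\sum_i\mt_W(g\circ z_i)\,\mt_W(z^i\circ f).
\]
The two factors on the right are the disk values of the two halves.
\end{proof}

\subsection{Invariance under punching}
Let $p$ be a point on an edge of a decorated net $N$, and draw this edge upwards with label $P$. Choose $c$ as in Lemma~\ref{lem:chromatic}. To \emph{punch a hole} at $p$, remove a small open disk around $p$ and modify the net as in Figure~\ref{fig:hole}. The new vertex is $c\circ\eta QP:QP\to FQP$. Its two $Q$-edges are joined in a loop around the hole, and its $F$-edge is a leg on the new boundary circle. Call the result $N^\circ$. What follows holds for all choices made here.

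\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\draw[->] (0,-1.9)--(0,1.9);
\node[right] at (0,-1.65) {$P$};
\draw[dashed] (-1.2,0)--(1.2,0) node[right] {$a$};
\fill (0,0) circle (1.4pt) node[above left] {$p$};
\node at (2.7,0) {$\longmapsto$};
\begin{scope}[xshift=6.2cm]
\draw[dashed] (-2.3,0)--(2.3,0);
\filldraw[fill=gray!30] (0,0) circle (0.38);
\draw (0,0) circle (1);
\draw[->] (100:1) arc (100:120:1);
\node[above left] at (135:1) {$Q$};
\draw[blue,very thick] (0,-1)--(0,-0.38);
\node[blue,left] at (0,-0.6) {$F$};
\draw (0,-1.9)--(0,-1);
\node[right] at (0,-1.65) {$P$};
\draw[->] (0,-1) to[out=-20,in=-90] (1.5,0) to[out=90,in=-90] (0,1.9);
\node[right] at (0.15,1.7) {$P$};
\node[draw,fill=white,inner sep=2pt] at (0,-1) {$c$};
\end{scope}
\end{tikzpicture}
\caption{Punching a hole (gray). An arc $a$ through $p$ breaks into two arcs. The vertex $c$ and its leg lie directly beneath the hole, hence below every arc that crosses the edge transversally at $p$.}
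\label{fig:hole}
\end{figure}

\begin{lemma}\label{lem:hole}
Suppose that an arc $a$ of a cut system $\alpha$ crosses the edge transversally at $p$. Let $\alpha^\circ$ be the cut system in which $a$ is replaced by its two pieces. Then $\val_{\alpha^\circ}(N^\circ)=\val_\alpha(N)$.
\end{lemma}

\begin{proof}
Draw $a$ horizontally. In $N$ it is crossed by $W=XPX'$, where $X$ and $X'$ are the products of the labels to the left and to the right of $p$. In $N^\circ$ the left piece is crossed by $XQ^\vee$, and the right piece by $W'=QPX'$.

Both cuttings produce the same disks with the same contents, except along the two banks of $a$. For $N^\circ$, merge the two legs on the upper bank with $\delta$, and the three legs on the lower bank with $\mu$. In both cases the two banks then carry an element of
\[
\A(F,W)\otimes\A(W,F)\cong\M(F,FW)\otimes\M(FW,F),
\]
and it suffices to show that these elements agree. For $N$ the element is $\Omega(F,W)=\sum v_l\otimes v^l$.

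For $N^\circ$, the right piece inserts $\Omega(F,W')=\sum y_j\otimes y^j$. By Lemma~\ref{lem:bases}(iii), the left piece, together with the cup and the cap of the $Q$-loop, inserts $\Omega(FX,Q)=\sum x_i\otimes x^i$, with $x_i$ below the cut and $x^i$ above it. Put $h_i=(c\circ x_iP)X':FW\to FW'$. Merging legs corresponds to composing module maps, so the element for $N^\circ$ is
\[
\sum_{i,j}(x^iPX'\circ y_j)\otimes(y^j\circ h_i)
=\sum_{i,l}(x^iPX'\circ h_i\circ v_l)\otimes v^l
=\sum_l v_l\otimes v^l .
\]
The first equality is Lemma~\ref{lem:bases}(ii), and the second is \eqref{eq:chromatic} for $M=FX$.
\end{proof}

\subsection{Evaluation on arbitrary surfaces}
We can now remove the dependence on the cut system and include closed surfaces.

\begin{proposition}\label{prop:Z}
For all surfaces $\Sigma$ without parametrized circles there are linear forms $\val$ on $\SN(\Sigma;F,\dots,F)$ that extend the disk value and are multiplicative under disjoint union. They are invariant under diffeomorphisms, under cutting along arcs and under punching holes.
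\end{proposition}

\begin{proof}
(i) Suppose first that $\Sigma$ has no closed component. Let $\alpha$ and $\beta$ be cut systems. An isotopy of $\beta$ does not change $\val_\beta$, since it can be traded for an isotopy of the net. So we may assume that $\alpha$ and $\beta$ are transverse and have no endpoint in common. Isotope a given decorated net $N$ so that an edge passes through each point of $\alpha\cap\beta$, transversally to both arcs. Punch a hole at each of these points and call the result $N^\circ$. The broken systems $\alpha^\circ$ and $\beta^\circ$ are disjoint, so their union is a cut system. Lemma~\ref{lem:hole}, applied to one hole at a time, and Lemma~\ref{lem:refine} give
\[
\val_\alpha(N)=\val_{\alpha^\circ}(N^\circ)=\val_{\alpha^\circ\cup\beta^\circ}(N^\circ)=\val_{\beta^\circ}(N^\circ)=\val_\beta(N).
\]

Define $\val(N)$ as this common value. It is multiplicative, and it extends the disk value by Lemma~\ref{lem:refine}. It is invariant under diffeomorphisms because these carry cut systems to cut systems. For invariance under cutting along $a$, use a cut system consisting of $a$ and a cut system of the cut surface. For invariance under punching at $p$, isotope a cut system until one of its arcs crosses the edge at $p$, and apply Lemma~\ref{lem:hole}.

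(ii) If $\Sigma$ is closed and connected, punch one hole and put $\val(N)=\val(N^\circ)$. Two ways of doing this at different points give the same value, because by (i) each agrees with the value obtained by punching both holes. Two ways of doing it at the same point can be compared through a third point. So no choice matters, and $\val$ is invariant under diffeomorphisms, in particular under isotopies. It respects a relation inside a disk because the hole can be punched outside that disk. Finally, extend $\val$ multiplicatively to all surfaces.
\end{proof}

\subsection{Gluing along circles}
Let $b$ be a boundary value on $\mathbb S^1$. A \emph{collar} for $b$ is a string-net on an annulus that can be attached to $b$ along one boundary circle, and that has only legs and free boundary on the other. Attaching collars to all parametrized circles of a surface removes these circles. The spans $C(b)$ of the collars form a presheaf on $\sn(\mathbb S^1)$. For $u\in C(b)$ and $u'\in C(\bar b)$, put
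\[
\langle u,u'\rangle=\val(u\cup u').
\]
This pairing is symmetric and balanced, by diffeomorphism invariance. Hence
\[
B(b)=C(b)\big/\{u:\langle u,-\rangle=0\}
\]
is again a presheaf, with a symmetric balanced pairing.

\begin{lemma}\label{lem:circle}
The spaces $B(b)$ are finite-dimensional, so $B$ is a self-dual object of $Z(\A)$. The value $\val(N\cup u)$ of a decorated net containing a collar $u$ depends only on the class of $u$ in $B(b)$. If a decorated net $N'$ arises from $N$ by gluing two circles with boundary values $b$ and $\bar b$, then
\begin{equation}\label{eq:circle}
\val(N')=\sum_j\val(N\cup u_j\cup u^j),
\end{equation}
where $\sum u_j\otimes u^j$ represents the copairing $\omega_b$ of $B$.
\end{lemma}

\begin{proof}
Take the straight strands $b\times[-1,1]$ on $\mathbb S^1\times[-1,1]$, and punch a hole where one of them meets the middle circle. What remains of this circle is an arc. Cutting along it separates the cylinder into two annuli and gives a finite sum $\sum u_j\otimes u^j\in C(b)\otimes C(\bar b)$. The same two operations can be carried out near the glued circle of any $N'$. By Proposition~\ref{prop:Z}, equation \eqref{eq:circle} holds for this element.

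Apply \eqref{eq:circle} to the circle along which a collar $u$ is attached. By multiplicativity,
\[
\val(N\cup u)=\sum_j\val(N\cup u_j)\,\langle u,u^j\rangle .
\]
The right hand side depends only on the class of $u$. Taking for $N$ an arbitrary collar for $\bar b$, we find $u=\sum_j\langle u,u^j\rangle u_j$ in $B(b)$. So $B(b)$ is finite-dimensional, the pairing is perfect, and $\sum u_j\otimes u^j$ represents its copairing.
\end{proof}

\subsection{The main result}
The theorem from the introduction now follows, in this explicit form.

\begin{theorem}\label{thm:main}
Let $F$ be a special symmetric Frobenius algebra in a modular category $\A$. For a string-net $\Gamma$ on a surface $\Sigma$, collars $u_1,\dots,u_m$ for its circles, and morphisms $f_i:W_i\to F$, $1\le i\le n$, for its intervals, put
\[
\xi_\Sigma(\Gamma\otimes u_1\otimes\dots\otimes u_m\otimes f_1\otimes\dots\otimes f_n)=\val(N),
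\]
where $N$ is obtained from $\Gamma$ by attaching the collars $u_i$ and the legs $f_i$. The $\xi_\Sigma$ are a consistent system of open-closed correlators for $\FAA$, with boundary object $F$ and bulk object $B$. On a disk with $n\ge1$ intervals, the correlator is the $n$-valent $F$-vertex.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:circle}, $\val(N)$ depends only on the classes of the $u_i$ in $B$. Moving a morphism of $\sn(Y)$ from $\Gamma$ into a collar or a leg does not change $N$. So $\xi_\Sigma$ is a linear form on $\SN(\Sigma;B,\dots,B,F,\dots,F)$.

Give $B$ the self-duality of Lemma~\ref{lem:circle}. Give $F$ the pairing (T1) of $\A(W,F)$ with $\A(W^\vee,F)\cong\A(F,W)$, which is the disk value of a straight strand with two legs. Then (C3) holds by definition. Condition (C1) is part of Proposition~\ref{prop:Z}. Condition (C2) for intervals is the invariance of $\val$ under cutting along an arc, and (C2) for circles is \eqref{eq:circle}. The last statement is the definition of the disk value.
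\end{proof}

\begin{remark}
The braiding served only to provide a two-sided modified trace and the equivalence $\bar\A\boxtimes\A\simeq Z(\A)$. Specialness entered Section~\ref{sec:construction} only through (E), and the condition $\varepsilon\circ\eta\ne0$ was not used. The same proof therefore gives correlators for $Z(\A)$ whenever $\A$ is a spherical finite tensor category and $F$ is a symmetric Frobenius algebra satisfying (E).
\end{remark}

\section{The bulk object}

The proof of the theorem is complete. Its more detailed version \cite[Theorem 5.6 and Corollary 5.7]{W25} also names the bulk object, and we check that ours is the same.

Consider $R=\int_{X\in\A}X^\vee FX$ with its standard half braiding, the image of $F$ under the right adjoint of the forgetful functor $Z(\A)\to\A$. The bulk object of \cite[Section 8.4]{W25} is the image of the endomorphism $C_F$ of $R$ with components
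\[
R\longrightarrow(FX)^\vee F(FX)\cong X^\vee F^3X\longrightarrow X^\vee FX ,
\]
where the first map is a projection of the end and the last one is multiplication.

\begin{proposition}\label{prop:bulk}
For a single point labeled by $P$, the space $B(P)$ is isomorphic to the space $E(P)$ of module maps $\nu_M:MP\to M$ natural in $M\in\M$. In $Z(\A)$, the object $B$ is isomorphic to the image of $C_F$.
\end{proposition}

In terms of internal homs, $E(P)=\A\bigl(P,\int_{M\in\M}\underline{\Hom}(M,M)\bigr)$, so $B$ is also the end proposed in \cite{FS21}.

\begin{proof}
(i) Let $u$ be a collar for $P$, and $u'$ a collar for the opposite boundary value. Cut each open along a radial segment that meets the net, and multiply its legs. This turns them into module maps $w:FWP\to FW$ and $w':FW'\to FW'P$ with $W,W'$ projective, and all such maps occur. The two segments form an arc in $u\cup u'$ that is crossed by $W'W^\vee$. By Lemma~\ref{lem:bases}(iii), cutting along it inserts $\Omega(FW',W)$, and the disk value is that of a wheel. Thus
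\[
\langle u,u'\rangle=\tau_{W'}\bigl(\nu(w)_{FW'}\circ w'\bigr),\qquad\text{where}\quad\nu(w)_M=\sum_i x^i\circ w\circ x_iP
\]
and $\sum x_i\otimes x^i=\Omega(M,W)$. We have $\nu(w)\in E(P)$ by Lemma~\ref{lem:bases}(i).

An element $\nu\in E(P)$ is determined by the numbers $\tau_{W'}(\nu_{FW'}\circ w')$, because $\tau$ gives perfect pairings and every module is a quotient of some $FW'$. So $u\mapsto\nu(w)$ is a well-defined linear injection $B(P)\to E(P)$. It is surjective: for $\nu\in E(P)$ and $w=\nu_{FQ}\circ c$, naturality and \eqref{eq:chromatic} give $\nu(w)=\nu$.

(ii) The space $\A(P,R)$ consists of the families of module maps $\lambda_X:FXP\to FX$ natural in $X\in\A$. Restriction to free modules embeds $E(P)$ into it. We check that this is a map of presheaves. Every boundary value is isomorphic to a single point, and the morphisms from $P'$ to $P$ in $\sn(\mathbb S^1)$ are spanned by maps $f:P'V\to VP$ whose $V$-edge winds around the cylinder. Through the half braiding of $R$, such an $f$ sends $\lambda$ to the family $\operatorname{ptr}_V(\lambda_{XV}\circ FXf)$, where $\operatorname{ptr}_V$ is the right partial trace. On the other hand, attaching $f$ to a collar with $w':FW'\to FW'P'$ replaces $w'$ by $FW'f\circ w'V$, and
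\[
\tau_{W'V}\bigl(\nu_{FW'V}\circ FW'f\circ w'V\bigr)=\tau_{W'}\bigl(\operatorname{ptr}_V(\nu_{FW'V}\circ FW'f)\circ w'\bigr).
\]
So $f$ acts on $B$ by the same formula, and $B$ is a subobject of $R$ in $Z(\A)$.

(iii) For $\lambda\in\A(P,R)$, the maps $\rho_M\circ\lambda_M\circ s_MP$ form an element of $E(P)$. If $\lambda$ is the restriction of $\nu\in E(P)$, this element is $\nu$, by naturality and $\rho_M\circ s_M=\id$. Restricting to free modules again, we obtain an idempotent on $\A(P,R)$ with image $E(P)$. It sends $\lambda$ to the family $\mu X\circ\lambda_{FX}\circ\delta XP$, which is $C_F\circ\lambda$.
\end{proof}

\end{document}
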